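\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage{upgreek}
\usepackage{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\ubk}{\underline{\bk}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{{\mathbb{G}_{\mathrm{m}}}}
\newcommand{\tT}{{\hat T}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Glob}{\overline{\mathcal{G}\mathit{r}}_{\check\varpi_1}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\gen}{\upeta}
\newcommand{\Dmix}{D^{\mathrm{mix}}}
\newcommand{\Dmon}{D^{\mathrm{mix}}_{\mathrm{mon}}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
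\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\bxi}{\bar\xi}
\newcommand{\coh}{\mathsf{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\uEnd}{\underline{\mathrm{End}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cone}{cone}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Nearby cycles for parity sheaves as a cokernel]{Nearby cycles for parity sheaves as a cokernel of Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar and Rider determined the mixed nearby cycles of the constant sheaf, with its monodromy filtration, on affine space and on the global Schubert variety of the first fundamental coweight of $\PGL_n$. We give a short proof that treats both varieties at once. It exhibits the nearby cycles sheaf as the cokernel of a diagonal map between two Koszul complexes.
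\end{abstract}

\maketitle

\section{Introduction}

Let $\bk$ be a field or a complete discrete valuation ring. Given a function $f: X \to \bA^1$ that is equivariant for a torus $T \times \Gm$, Achar~\cite{A} constructs, under suitable hypotheses, a nearby cycles functor
\[
\Psi_f: \Dmix_\Gm(X_\gen/T,\bk) \to \Dmix(X_0/T,\bk)
\]
for complexes of parity sheaves. Here $X_0 = f^{-1}(0)$ and $X_\gen = X \smallsetminus X_0$. Achar and Rider~\cite{AR} evaluated it on $\cE_\gen = \ubk_{X_\gen}\{n\}$ for two $n$-dimensional families:
\begin{itemize}
\item affine space $\bA^n$, with $f = x_1 \cdots x_n$;
\item the global Schubert variety $\Glob$ for $\PGL_n$, a degeneration of $\bP^{n-1}$ to a subvariety of the affine flag variety. The answer here is the counterpart of one of Gaitsgory's central sheaves~\cite{Ga}.
\end{itemize}
In both families the strata $X_I$ are labelled by the subsets $I$ of $[n] = \{1,\ldots,n\}$, with $\dim X_I = |I|$ and $X_{[n]} = X_\gen$. The purpose of this paper is to give a simpler proof of their main result, \cite[Theorem~1.1]{AR}.

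\begin{thm}[Achar--Rider]\label{thm:main}
For either family, $\Psi_f(\cE_\gen)$ is perverse, and its monodromy filtration $M_\bullet$ satisfies
\[
\gr^M_k \Psi_f(\cE_\gen) \cong \bigoplus_{\substack{p,q \ge 0\\ p-q = k}} \ \bigoplus_{\substack{I \subsetneq [n]\\ |I| = n-1-p-q}} \ubk_{\overline{X_I}}\{|I|\}\la k-1\ra.
\]
\end{thm}

We also recover their explicit description of the complex $\Psi_f(\cE_\gen)$ and of its monodromy endomorphism~\cite[Theorems~6.5 and~9.5]{AR}: see Theorem~\ref{thm:nearby}.

The only earlier proof known to us is the original one. On $\bA^n$, it builds chain maps in both directions, together with homotopies, out of several dozen matrix identities. On $\Glob$, it uses Bott--Samelson varieties and Soergel calculus to define the candidate complex, and then a full faithfulness theorem to import the answer from an affine chart. None of this is needed here. The argument has three steps, and each is the same for both families and for all $\bk$.
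\begin{enumerate}
\item The restriction maps $\epsilon$ and Gysin maps $\eta$ between the sheaves $\cE(I) = \ubk_{\overline{X_I}}\{|I|\}$ satisfy $\epsilon\eta + \eta\epsilon = \xi$, because the equivariant parameter $\xi$ is the class of the divisor of $f$. (On $\Glob$, this relation is obtained in~\cite[Proposition~8.6]{AR} only for $|I| \le n-2$, which is what forces the use of a chart.)
\item By adjunction, the Koszul differentials $\epsilon + \sr\eta$ and $\eta + \sr\epsilon$ compute the $!$- and $*$-extensions from $X_\gen$. Here $\sr$ is the monodromy variable.
\item The map between these extensions is $\sr^{n-|I|}$ on $\cE(I)$. Its cokernel is the sum of Jordan blocks $\bigoplus_I \cE(I) \otimes \bk[\sr]/(\sr^{n-|I|})$, and Yoneda's lemma identifies this cokernel with the nearby cycles sheaf.
\end{enumerate}
The filtration is then read off from the Jordan blocks. We rely on the formalism of~\cite{A}, which is needed to state the theorem, but on no result of~\cite{AR}. For the classical analogues of Theorem~\ref{thm:main}, see~\cite{St, RZ, Sa} and, more recently,~\cite{Bo}.

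\subsection*{Contents}
Section~\ref{sec:background} lists what we use from~\cite{A}. The three steps occupy Sections~\ref{sec:parity}, \ref{sec:koszul} and~\ref{sec:nearby}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:filtration}, and Section~\ref{sec:example} displays the case $n = 2$.

\subsection*{Acknowledgments}
The objects called $\cK_!$, $\cK_*$ and $\bZ$ below, and the map $\rho$, are taken from~\cite{AR}. The complex $\bZ$ was found independently by Elias~\cite{El}, and its shape is that of the double complex of Steenbrink and Rapoport--Zink~\cite{St,RZ}. Obtaining nearby cycles as a cokernel of $\bj_! \to \bj_*$ is Beilinson's idea~\cite{Be}. Studying a matrix factorization through its cokernel goes back to Eisenbud~\cite{Ei}.

\section{Background on monodromic complexes}
\label{sec:background}

\subsection{Complexes of parity sheaves}
\label{ss:complexes}

Let the torus $\tT = T \times \Gm$ act on a stratified complex variety $Y$, preserving the strata. All sheaves are $\tT$-equivariant with coefficients in $\bk$, and we drop $T$ and $\bk$ from the notation for categories. The shift in the equivariant derived category is written $\{1\}$, and $R = \coh^\bullet_\Gm(\mathrm{pt}) = \bk[\xi]$, where $\xi$ is the class of the origin in $\bA^1$.

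As in~\cite[\S2.2]{A}, each stratum is required to have even, $\bk$-free equivariant cohomology and no nontrivial equivariant local systems, and its constant sheaf must extend to an indecomposable parity sheaf on its closure. Every parity sheaf is then a direct sum of shifts of these extensions~\cite[Theorem~2.12]{JMW}.

For finite formal sums $\cF = \bigoplus_l \cF^l[-l]$ and $\cG = \bigoplus_l \cG^l[-l]$ of parity sheaves, called \emph{graded parity sheaves}, one puts
\begin{equation}\label{eqn:uhom}
\uHom(\cF,\cG)^i_j = \bigoplus_l \Hom(\cF^l, \cG^{l+i-j}\{j\}).
\end{equation}
An element $\phi$ of this group has bidegree $(i,j)$, and we write $|\phi| = i$. The Tate twist $\la 1\ra = \{-1\}[1]$ changes only the second degree:
\[
\uHom(\cF\la a\ra, \cG\la b\ra)^i_j = \uHom(\cF,\cG)^i_{j+a-b}.
\]
We use the same name for elements that correspond under this identification.

Let $\bxi$ be an exterior variable of bidegree $(1,2)$, and $\sr$ a polynomial variable of bidegree $(0,-2)$. We write $V[\sr]$ for $\bk[\sr] \otimes V$. The following triangulated categories are defined in~\cite[\S\S3--4]{A}.
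\begin{itemize}
\item $\Dmix_\Gm(Y)$ is the bounded homotopy category of parity sheaves.
\item $\Dmix(Y)$ has objects $(\cF,\delta)$, where $\delta \in \bk[\bxi] \otimes \uEnd(\cF)$ has bidegree $(1,0)$ and $\delta^2 + \kappa(\delta) = 0$. Here $\kappa(\phi_0 + \bxi\phi_1) = \xi\phi_1$.
\item $\Dmon(Y)$ has objects $(\cF,\delta)$, where $\delta \in \uEnd(\cF)[\sr]$ has bidegree $(1,0)$ and $\delta^2 = \sr\xi \cdot \id$.
\end{itemize}
In each case, morphisms are chain maps up to homotopy, and cones are given by the usual triangular matrices. In $\Dmon(Y)$, this means that $\Hom(\cG,\cF)$ is the cohomology in bidegree $(0,0)$ of the complex
\[
\sC(\cG,\cF) = \uHom(\cG,\cF)[\sr], \qquad d\phi = \delta_\cF\phi - (-1)^{|\phi|}\phi\delta_\cG.
\]

\subsection{The nearby cycles functor}
\label{ss:functor}

Let $f: X \to \bA^1$ be equivariant, where $T$ acts trivially on $\bA^1$ and $\Gm$ acts by scaling. Assume that $X_0$ is a union of strata whose equivariant cohomology is free over $R$. Write $\bi: X_0 \to X$ and $\bj: X_\gen \to X$ for the inclusions. We need four items from~\cite{A}.

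\smallskip
\emph{Recollement} \cite[\S6]{A}. The functors $\bi_*$ and $\bj^*$ on $\Dmon$ are computed term by term. They have adjoints $\bi^*, \bi^!$ and $\bj_!, \bj_*$ satisfying the axioms of~\cite[\S1.4.3]{BBD}. In particular, $\bi^*\bi_* \cong \id$, and $\cF \cong \bj_*\bj^*\cF$ whenever $\bi^!\cF = 0$.

\smallskip
\emph{The functor $\Mon$} \cite[Eq.~(5.5), Proposition~5.5, Theorem~8.4]{A}. There is an equivalence $\Mon: \Dmix(X_0) \to \Dmon(X_0)$. Suppose $\partial, N \in \uEnd(\cF)$ have bidegrees $(1,0)$ and $(0,-2)$, and that
\begin{equation}\label{eqn:pair}
\partial N = N\partial, \qquad \partial^2 = \xi N.
\end{equation}
Then $(\cF, \partial - \bxi N)$ is an object of $\Dmix(X_0)$, and
\begin{equation}\label{eqn:mon}
\Mon(\cF, \partial - \bxi N) = \left(\cF \oplus \cF\la -2\ra[1], \begin{bmatrix} \partial & \sr - N \\ \xi & -\partial \end{bmatrix}\right).
\end{equation}
The chain map $N: \cF \to \cF\la 2\ra$ is sent to $\mathrm{diag}(N,N)$.

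\smallskip
\emph{The definition of $\Psi_f$} \cite[\S\S9--10]{A}. The class $\xi$ vanishes on $X_\gen$, and the Jordan block functor $\cJ$ sends the parity sheaf $\cE_\gen$ to $(\cE_\gen, 0) \in \Dmon(X_\gen)$. One sets
\begin{equation}\label{eqn:psi}
\Psi_f(\cE_\gen) = \Mon^{-1}(\bi^*\bj_*\cJ(\cE_\gen))\la -2\ra.
\end{equation}
Its monodromy endomorphism is the map that $\Mon$ sends to $\sr \cdot \id$.

\smallskip
\emph{The perverse $t$-structure} \cite[\S7]{A}. On $\Dmix(X_0)$, it is glued from $t$-structures on the strata. The heart on a stratum $S$ contains $\ubk_S\{\dim S\}\la k\ra$ for all $k$.

\section{Parity sheaves on the two families}
\label{sec:parity}

\subsection{The special fiber}

For $X = \bA^n$, the torus $\tT = (\Gm)^n$ scales the coordinates. The factor $T$ is the subgroup fixing $f$, and the factor $\Gm$ scales $x_n$.

For the second family we use the model of~\cite[\S4.1]{Go}, as is done in~\cite{AR}. Read indices modulo $n$, and let $g_a(y)$ be the endomorphism of $\C^n$ that multiplies the $a$th coordinate by $y$ and fixes the others. Then
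\[
\Glob = \{ (y, L_1, \ldots, L_n) \in \bA^1 \times (\bP^{n-1})^n \mid g_a(y)L_a \subset L_{a+1} \text{ for all $a$} \},
\]
and $f = y$. The diagonal torus $T \subset \PGL_n$ acts on each line, and $z \in \Gm$ acts by $y \mapsto zy$ and $L_a \mapsto g_1(z) \cdots g_{a-1}(z)L_a$ for $1 \le a \le n$.

Let $\Lambda_\bullet$ be the standard lattice chain in $\C((t))^n$, with bases in which the inclusion $\Lambda_a \subset \Lambda_{a+1}$ has matrix $g_a(t)$. Taking the preimage of each $L_a$ under $\Lambda_a \to \Lambda_a/t\Lambda_a = \C^n$ embeds $X_0$ in the affine flag variety $\Fl$~\cite[\S4.2]{Go}. The strata of $X$ are $X_\gen$ and the orbits in $X_0$ of the Iwahori subgroup $B$ that stabilizes $\Lambda_\bullet$.

The next lemma is well known: $\Glob$ is the local model in the ``Drinfeld case.'' We include a proof for completeness.

\begin{lem}\label{lem:snc}
In both families, $X$ is smooth of dimension $n$, and the divisor of $f$ is a sum $D_1 + \cdots + D_n$ of smooth $\tT$-stable divisors meeting transversally. The strata are the sets
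\[
X_I = \{ x \in X \mid \text{$x \in D_a$ exactly when $a \notin I$} \}, \qquad I \subset [n].
\]
In particular, $\overline{X_I} = \bigcap_{a \notin I} D_a$ is smooth of dimension $|I|$.
\end{lem}
\begin{proof}
For $\bA^n$, take $D_a = \{x_a = 0\}$. For $\Glob$, let $\tilde X \to X$ be the $(\Gm)^n$-bundle of choices of nonzero vectors $v_a \in L_a$. Define functions $x_a$ on $\tilde X$ by
\begin{equation}\label{eqn:chain}
g_a(y)v_a = x_a v_{a+1},
\end{equation}
and let $w_b = (v_b)_b$ be the $b$th coordinate of $v_b$. The product of all the $g_a(y)$ is $y \cdot \id$, and only $g_b(y)$ changes the $b$th coordinate. Hence
\[
y = x_1 \cdots x_n, \qquad (v_a)_b = x_a x_{a+1} \cdots x_{b-1} w_b,
\]
where the product of $x$'s in the second formula runs cyclically and is empty for $a = b$. Conversely, these formulas imply~\eqref{eqn:chain} for any $(x,w) \in \bA^{2n}$. So $\tilde X$ is the open subset of $\bA^{2n}$ on which no $v_a$ vanishes. It contains all points with $w = (1,\ldots,1)$. The hyperplanes $x_a = 0$ therefore descend to irreducible smooth transverse divisors $D_a = \{g_a(y)L_a = 0\}$ in the smooth variety $X$. Their sum is the divisor of $f$, and each $X_I$ is nonempty. The connected group $\tT$ preserves each component $D_a$ of $X_0$.

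The group $B$ acts through automorphisms of the spaces $\Lambda_a/t\Lambda_a$ that intertwine the maps $g_a(0)$. Thus $X_I$ is a union of $B$-orbits for $I \ne [n]$. A $T$-fixed point of this $X_I$ consists of coordinate lines, with $L_a = \ker g_a(0)$ for $a \notin I$ and $L_a = L_{a+1}$ for $a \in I$. These conditions determine the point. Since every $B$-orbit in $\Fl$ contains a $T$-fixed point, $X_I$ is a single orbit.
\end{proof}

The hypotheses of Section~\ref{sec:background} on the strata are easily checked. In $\bA^n$, the stratum $X_I$ is an orbit with stabilizer $(\Gm)^{[n] \smallsetminus I}$, so its equivariant cohomology is a polynomial ring in which $\xi$ is the sum of the variables. In $\Glob$, the strata in $X_0$ are affine spaces, and $X_\gen \cong \Gm \times \bP^{n-1}$ has equivariant cohomology $\coh^\bullet_T(\bP^{n-1})$. The required parity sheaves are
\[
\cE(I) = \ubk_{\overline{X_I}}\{|I|\}.
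\]

\begin{lem}\label{lem:perverse}
Each $\cE(I)$ is an indecomposable parity sheaf. For $I \ne [n]$, the objects $\cE(I)\la k\ra \in \Dmix(X_0)$ are perverse.
\end{lem}
\begin{proof}
We have $\mathrm{End}(\cE(I)) = \bk$. Let $J \subset I$, and put $m = |I| - |J|$. By smoothness, the $*$- and $!$-restrictions of $\cE(I)$ to $X_J$ are $\ubk_{X_J}\{|J|+m\}$ and $\ubk_{X_J}\{|J|-m\}$. So $\cE(I)$ is parity. Being parity sheaves, these two objects also have the adjunction properties that define the restrictions in $\Dmix$. There they equal $\ubk_{X_J}\{|J|\}\la -m\ra[m]$ and $\ubk_{X_J}\{|J|\}\la m\ra[-m]$, which lie in perverse degrees $-m \le 0$ and $m \ge 0$, respectively.
\end{proof}

\subsection{Restriction and Gysin maps}

Consider the restriction and Gysin maps
\[
\epsilon_a: \ubk_X \to \ubk_{D_a}, \qquad \eta_a: \ubk_{D_a} \to \ubk_X\{2\}.
\]
The composition $\eta_a\epsilon_a$ is the class $[D_a] = c_1(\mathcal{O}(D_a)) \in \coh^2_\tT(X)$. It follows that $\epsilon_a\eta_a\epsilon_a = [D_a] \cdot \epsilon_a$, and then, by adjunction, that $\epsilon_a\eta_a = [D_a] \cdot \id$. Extend both maps by zero to graded endomorphisms of $\ubk_X \oplus \ubk_{D_a}$. They satisfy
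\begin{equation}\label{eqn:rank1}
\epsilon_a^2 = \eta_a^2 = 0, \qquad \epsilon_a\eta_a + \eta_a\epsilon_a = [D_a] \cdot \id.
\end{equation}
Now let them act on the $a$th factor of
\[
\bigotimes_{a=1}^n (\ubk_X \oplus \ubk_{D_a}) = \bigoplus_{I \subset [n]} \ubk_{\overline{X_I}}.
\]
Operators with different subscripts commute, since they have even degree and act on different factors. After shifting the summands, we regard $\epsilon_a$ and $\eta_a$ as endomorphisms of bidegree $(1,1)$ of
\[
\cE = \bigoplus_{I \subset [n]} \cE(I).
\]
For $a \in I$, transversality implies that the Thom class of $D_a \subset X$ restricts to that of $D_a \cap \overline{X_I} \subset \overline{X_I}$. So, writing $h: D_a \to X$ for the inclusion, the components of $\epsilon_a$ and $\eta_a$ are the adjunction maps
\begin{equation}\label{eqn:adj}
\begin{aligned}
\epsilon_a&: \cE(I) \to h_*h^*\cE(I) = \cE(I \smallsetminus \{a\})\{1\}, \\
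\eta_a&: \cE(I \smallsetminus \{a\})\{-1\} = h_*h^!\cE(I) \to \cE(I).
\end{aligned}
\end{equation}
Let $\sigma_a$ act on $\cE(I)$ by the Koszul sign $(-1)^{|\{b < a \,\mid\, b \notin I\}|}$, and put
\[
\epsilon = \sum_a \sigma_a\epsilon_a, \qquad \eta = \sum_a \sigma_a\eta_a.
\]

\begin{prop}\label{prop:clifford}
In $\uEnd(\cE)$, we have $\epsilon^2 = \eta^2 = 0$ and $\epsilon\eta + \eta\epsilon = \xi \cdot \id$.
\end{prop}
\begin{proof}
The sign $\sigma_a$ anticommutes with $\epsilon_b$ and $\eta_b$ if $b < a$, and commutes with them otherwise. So the terms of $\epsilon$ and $\eta$ with different subscripts anticommute. By~\eqref{eqn:rank1}, we get $\epsilon^2 = \eta^2 = 0$, and $\epsilon\eta + \eta\epsilon$ is multiplication by $\sum_a [D_a]$. Since $\sum_a D_a$ is the pullback under $f$ of the divisor $\{0\} \subset \bA^1$, this class is $\xi$.
\end{proof}

\section{Two Koszul complexes}
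\label{sec:koszul}

Write $c(I) = n - |I|$ for the codimension of $X_I$. The operator $\epsilon$ raises $c$ by one, and $\eta$ lowers it by one. By Proposition~\ref{prop:clifford}, we have two objects of $\Dmon(X)$:
\[
\cK_! = \Big(\bigoplus_{I \subset [n]} \cE(I)\la -c(I)\ra,\ \epsilon + \sr\eta\Big),
\qquad
\cK_* = \Big(\bigoplus_{I \subset [n]} \cE(I)\la c(I)\ra,\ \eta + \sr\epsilon\Big).
\]
Let $\rho: \cK_! \to \cK_*$ be the diagonal map given by $\sr^{c(I)}$ on the summand indexed by $I$. It is a chain map, because on that summand both $\rho(\epsilon + \sr\eta)$ and $(\eta + \sr\epsilon)\rho$ equal $\sr^{c(I)}(\eta + \sr\epsilon)$.

For $X = \bA^n$, the following statement is~\cite[Proposition~5.3]{AR}.

\begin{prop}\label{prop:extension}
We have $\cK_* \cong \bj_*\cJ(\cE_\gen)$ and $\bi^*\cK_! = 0$.
\end{prop}
\begin{proof}
Clearly $\bj^*\cK_* = (\cE_\gen, 0) = \cJ(\cE_\gen)$. It remains to show that $\bi^!\cK_* = 0$ and $\bi^*\cK_! = 0$. By adjunction, it suffices to prove that $\sC(\cG,\cK_*)$ and $\sC(\cK_!,\cG)$ are acyclic for every $\cG \in \Dmon(X)$ whose terms $\cG^l$ are supported on $X_0$.

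Filter both complexes by powers of $\sr$. These filtrations are finite in each bidegree, since~\eqref{eqn:uhom} vanishes for large $|i-j|$. We may therefore pass to the associated graded, that is, set $\sr = 0$. What is left of $\delta_\cG$ maps each $\cG^l$ to $\cG^{l+1}$, so the finite filtration by $l$ removes it as well. Each $\cG^l$ is a sum of shifts of sheaves $\cE(J)$ with $J \ne [n]$. We are thus reduced to the acyclicity, for such $J$, of
\[
\Big(\bigoplus_I \uHom(\cE(J),\cE(I)),\ \eta \circ (-)\Big)
\quad\text{and}\quad
\Big(\bigoplus_I \uHom(\cE(I),\cE(J)),\ (-) \circ \epsilon\Big).
\]
Choose $a \notin J$, and filter by $|I \smallsetminus \{a\}|$. Only the terms $\pm\eta_a$ and $\pm\epsilon_a$ of the differentials survive. The associated graded complexes are therefore sums, over $I \ni a$, of the two-term complexes
\begin{align*}
\uHom(\cE(J),\cE(I \smallsetminus \{a\})) &\xrightarrow{\ \pm\eta_a \circ (-)\ } \uHom(\cE(J),\cE(I)), \\
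\uHom(\cE(I \smallsetminus \{a\}),\cE(J)) &\xrightarrow{\ \pm(-) \circ \epsilon_a\ } \uHom(\cE(I),\cE(J)).
\end{align*}
Both maps are bijective by~\eqref{eqn:adj}, because $\cE(J)$ is supported on $D_a$.
\end{proof}

\section{The nearby cycles sheaf}
\label{sec:nearby}

We now write down the cokernel of $\rho$, using a new letter $u$ for the image of $\sr$. Let $\cE(I)u^q$ denote a copy of $\cE(I)\la c(I) - 1 - 2q\ra$, and form the graded parity sheaf
\[
\cZ = \bigoplus_{I \subset [n]} \cE(I) \otimes \bk[u]/(u^{c(I)}) = \bigoplus_{I \subsetneq [n]} \ \bigoplus_{0 \le q < c(I)} \cE(I)u^q.
\]
It is supported on $X_0$. In the formal sum of all the $\cE(I)u^q$ with $q \ge 0$, the part with $q \ge c(I)$ is stable under $u$, $\eta$ and $u\epsilon$. Hence there are induced operators
\[
N = u \qquad\text{and}\qquad \partial = \eta + u\epsilon
\]
on the quotient $\cZ$. The operator $N$ lowers the Tate twist by $2$, and $\partial$ lowers it by $1$, so their bidegrees are $(0,-2)$ and $(1,0)$. They satisfy~\eqref{eqn:pair} by Proposition~\ref{prop:clifford}. We obtain an object
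\[
\bZ = (\cZ, \partial - \bxi N) \in \Dmix(X_0).
\]
Term by term, this is the complex of~\cite[\S6 and \S9.2]{AR}.

\begin{prop}\label{prop:cone}
In $\Dmon(X)$, the cone of $\rho$ is isomorphic to $\cM = \bi_*\Mon(\bZ)\la 1\ra$. Moreover, $\Mon(N) = \sr \cdot \id$ as morphisms $\cM \to \cM\la 2\ra$.
\end{prop}
\begin{proof}
We show that the two objects represent the same functor. For $\cG \in \Dmon(X)$, put $V = \uHom(\cG,\cZ\la 1\ra)$. Composition with $\sr - N$ is injective on $V[\sr]$, as one sees from the highest power of $\sr$. Its cokernel
\[
\sQ(\cG) = V[\sr]/(\sr - N)V[\sr]
\]
is identified with $V$ by $\sr^q\phi \mapsto N^q\phi$. The operator $\phi \mapsto \partial\phi - (-1)^{|\phi|}\phi\delta_\cG$ on $V[\sr]$ commutes with $\sr - N$, and its square is $\xi(N - \sr)$. It therefore makes $\sQ(\cG)$ into a complex, functorial in $\cG$ by precomposition.

Let $\cF$ be either $\cone(\rho)$ or $\cM$. By the definition of the cone, or by~\eqref{eqn:mon}, it has the form $(\cA \oplus \cB, \left[\begin{smallmatrix} \alpha & \beta \\ {*} & {*} \end{smallmatrix}\right])$ with the entries shown below. The last column defines a map $\pi: \cA \to \cZ\la 1\ra$ of graded parity sheaves, which in the first row is zero on $\cE([n])$.
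\[
\begin{array}{c|c|c|c|c|c}
\cF & \cA & \cB & \alpha & \beta & \pi \\
\hline
\cone(\rho) & \cK_* & \cK_![1] & \eta + \sr\epsilon & \rho & \cE(I)\la c(I)\ra \xrightarrow{\id} \cE(I)u^0\la 1\ra \\
\cM & \cZ\la 1\ra & \cZ\la -1\ra[1] & \partial & \sr - N & \id
\end{array}
\]
In both cases, the sequence
\begin{equation}\label{eqn:ses}
0 \to \uHom(\cG,\cB)[\sr] \xrightarrow{\ \beta\ } \uHom(\cG,\cA)[\sr] \xrightarrow{\ \pi\ } \sQ(\cG) \to 0
\end{equation}
is exact, and its second map carries composition with $\alpha$ to composition with $\partial$. For $\cM$, this is the definition of $\sQ(\cG)$. For $\cone(\rho)$, identify $\sQ(\cG)$ with $V$. The second map becomes the substitution $\sr \mapsto u$, which carries $\eta + \sr\epsilon$ to $\partial$. The sequence is obtained by tensoring $\uHom(\cG,\cE(I))$ with the $\bk$-split exact sequence
\[
0 \to \bk[\sr] \xrightarrow{\ \sr^{c(I)}\ } \bk[\sr] \to \bk[u]/(u^{c(I)}) \to 0
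\]
and summing over $I$.

Write elements of $\sC(\cG,\cF)$ as pairs $(\phi,\psi)$, according to the decomposition $\cA \oplus \cB$. The first component of $d(\phi,\psi)$ is
\[
\alpha\phi - (-1)^{|\phi|}\phi\delta_\cG + \beta\psi.
\]
By~\eqref{eqn:ses}, the rule $(\phi,\psi) \mapsto \pi\phi$ is thus a surjective chain map $\sC(\cG,\cF) \to \sQ(\cG)$, natural in $\cG$, whose kernel consists of the pairs $(\beta\chi,\psi)$. This kernel is acyclic. Indeed, if $(\beta\chi,\psi)$ is a cycle, then subtracting $d(0,\chi)$ leaves a cycle $(0,\psi')$. This forces $\beta\psi' = 0$, and so $\psi' = 0$.

Taking cohomology in bidegree $(0,0)$, we get natural isomorphisms
\[
\Hom(\cG,\cone(\rho)) \cong \coh^0(\sQ(\cG))_0 \cong \Hom(\cG,\cM).
\]
Yoneda's lemma gives $\cone(\rho) \cong \cM$. For the last assertion, take $\cG = \cF = \cM$. The cycle $\sr \cdot \id - \Mon(N) = \mathrm{diag}(\sr - N, \sr - N)$ lies in the acyclic kernel, so it is a boundary.
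\end{proof}

\begin{thm}\label{thm:nearby}
For either family, there is an isomorphism $\Psi_f(\cE_\gen) \cong \bZ\la -1\ra$ that carries the monodromy endomorphism to $N$.
\end{thm}
\begin{proof}
Proposition~\ref{prop:cone} gives a distinguished triangle
\[
\cK_! \xrightarrow{\rho} \cK_* \to \bi_*\Mon(\bZ)\la 1\ra \to \cK_![1].
\]
Apply $\bi^*$. By Proposition~\ref{prop:extension}, we obtain $\bi^*\bj_*\cJ(\cE_\gen) \cong \Mon(\bZ)\la 1\ra$, and~\eqref{eqn:psi} yields $\Psi_f(\cE_\gen) \cong \bZ\la -1\ra$. Every morphism in $\Dmon(X_0)$ commutes with $\sr$, and $\sr \cdot \id = \Mon(N)$ on $\Mon(\bZ)$. So the monodromy corresponds to $N$.
\end{proof}

\section{The monodromy filtration}
\label{sec:filtration}

Let $\cF$ be a perverse sheaf with a nilpotent map $N: \cF \to \cF\la 2\ra$. Its monodromy filtration is the unique finite increasing filtration such that $N$ maps $M_k\cF$ into $M_{k-2}\cF\la 2\ra$, and $N^k$ induces an isomorphism $\gr^M_k\cF \to \gr^M_{-k}\cF\la 2k\ra$ for every $k \ge 0$. Existence and uniqueness hold in any abelian category~\cite[\S1.6]{De}.

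\begin{proof}[Proof of Theorem~\ref{thm:main}]
Label the summand $\cE(I)u^q$ of $\cZ$ by $(I,p,q)$, where $p = c(I) - 1 - q$. The labels that occur are those with $p,q \ge 0$ and $|I| = n-1-p-q$, and the summand labelled $(I,p,q)$ is $\cE(I)\la p-q\ra$. The summands with Tate twist $k$ thus add up to
\[
\cZ_k = \bigoplus_{\substack{p,q \ge 0\\ p-q = k}} \ \bigoplus_{|I| = n-1-p-q} \cE(I)\la k\ra.
\]
With the zero differential, this is a perverse sheaf by Lemma~\ref{lem:perverse}.

The differential $\partial - \bxi N$ strictly lowers the Tate twist. It therefore restricts to $\bigoplus_{l \le k} \cZ_l$, defining an object $M_k\bZ$, and there are distinguished triangles
\[
M_{k-1}\bZ \to M_k\bZ \to \cZ_k \to M_{k-1}\bZ[1].
\]
By induction on $k$, each $M_k\bZ$ is perverse, and these triangles are short exact sequences. So $\bZ$ is a perverse sheaf with a finite filtration whose subquotients are the $\cZ_k$.

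The map $N$ sends $M_k\bZ$ into $M_{k-2}\bZ\la 2\ra$. If $k = p - q \ge 0$, then $N^k$ sends the summand $(I,p,q)$ identically to the summand $(I,q,p)$. Hence it induces an isomorphism $\cZ_k \to \cZ_{-k}\la 2k\ra$, and $M_\bullet\bZ$ is the monodromy filtration. By Theorem~\ref{thm:nearby}, $\Psi_f(\cE_\gen)$ is perverse, and $\gr^M_k\Psi_f(\cE_\gen) \cong \cZ_k\la -1\ra$.
\end{proof}

\section{An example}
\label{sec:example}

Let $n = 2$. The special fiber consists of two curves meeting in a point. Each curve contributes a Jordan block of size $1$ to $\cZ$, and the point contributes one of size $2$. The operator $\partial$ is
\[
\cE(\varnothing)\la 1\ra
\xrightarrow{\left[\begin{smallmatrix} \eta_1 \\ -\eta_2 \end{smallmatrix}\right]}
\cE(\{1\}) \oplus \cE(\{2\})
\xrightarrow{\left[\begin{smallmatrix} \epsilon_1 & -\epsilon_2 \end{smallmatrix}\right]}
\cE(\varnothing)\la -1\ra,
\]
and $N$ is the identity map from the first term to the last. The composition of the two arrows is $([D_1] + [D_2])N = \xi N$. From left to right, the three terms are $\gr^M_1\bZ$, $\gr^M_0\bZ$ and $\gr^M_{-1}\bZ$, in agreement with~\cite[\S11]{AR}.

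\end{document}
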